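# Identifiability and efficient estimation for mixed fractional stable motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sums of independent fractional Brownian motions and linear fractional stable motions on a bounded time interval. For high-frequency observations of a dominant fractional Brownian motion plus a fractional stable motion, we prove the LAN Property for the exact likelihood, with an explicit non-singular information matrix. We construct an estimator which attains the resulting bound when all five parameters are unknown. We then give a necessary and sufficient condition for the laws of two arbitrary mixtures to be singular. This settles the identifiability question for the model of Mies and Podolskij. The main tool is a threshold above which a jump can be read from the data and below which it carries no information.

**MSC 2020.** 60G22; 60G30; 60G52; 62F12; 62M09.

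**Key words:** LAN property; linear fractional stable motion; fractional Brownian motion; singularity of measures; high-frequency data.

## 1 Introduction

The linear fractional stable motion is the basic continuous-time model combining heavy tails and memory. Let $S^\alpha$ be a symmetric stable Lévy process on $\mathbb R$, with $\mathbb Ee^{iuS^\alpha_1}=e^{-|u|^\alpha}$, $\alpha\in(0,2)$, and Lévy measure $c_\alpha|z|^{-1-\alpha}dz$. With $u_+^d=u^d1_{u>0}$, set
$$Z^{d,\alpha}_t=\int g_s(t)\,dS^\alpha_s,\qquad g_s(t)=g^d_s(t)=(t-s)_+^d-(-s)_+^d ,$$
where $0<d+1/\alpha<1$ or $d=0$. This process has Hurst index $d+1/\alpha$, and $Z^{0,\alpha}=S^\alpha$. A mixed fractional stable motion is a finite sum of independent terms
$$X=\sum_i\sigma_iB^{H_i}+\sum_j\delta_jZ^{d_j,\alpha_j},\tag{1.1}$$
where $B^H$ is a standard fractional Brownian motion. We ask which parameters are determined by a path on $[0,1]$, and how well they can be estimated from $(X_{k/n})_{0\le k\le n}$.

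The first question has a known answer in two families. For Gaussian mixtures, Cheridito [8] and van Zanten [20] proved that a second component can be detected exactly when $H_2\le H_1+1/4$. For Lévy mixtures, Aït-Sahalia and Jacod [1] found the boundary $\alpha_2=\alpha_1/2$.

The general model is due to Mies and Podolskij [17]. Their moment estimators are consistent when each Hurst index exceeds the smallest one by less than $1/(2\alpha_j)$, with $\alpha_j=2$ for a Gaussian term. They weaken this condition by smooth thresholding when a Gaussian term dominates, and deduce sufficient conditions for singularity. They observe that their conditions are sharp in the two families above, and they point out the lack of statistical lower bounds for fractional stable motions.

The standard way to answer the second question is Local Asymptotic Normality (LAN). If it holds with rate $u_n$ and information $I>0$, the convolution and minimax theorems show that $\mathcal N(0,I^{-1})$ is the best possible limit for $u_n^{-1}(\hat\theta_n-\theta)$. At high frequency $u_n$ usually has to be non-diagonal, as shown by Brouste and Fukasawa [5] and Brouste and Masuda [6]. For Gaussian mixtures, see Chong, Delerue and Mies [9] and Cai and Shang [7].

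For $\sigma B^{1/2}+\delta S^\alpha$, Bayraktar and Clément [3], following [1] and Mies [16], proved LAN by expanding the density of one increment. Their computation shows that the information on $(\delta,\alpha)$ lies beyond the point where the stable tail overtakes the Gaussian density. The logarithm of this point, with its $\ln\ln n$ term, gives the off-diagonal entry of the rate.

We apply this idea to $\sigma B^H+\delta Z^{d,\alpha}$. Here the increments are dependent and there is no tractable density, so we place the crossover in the space of jumps, using the Cameron–Martin norm. This gives LAN (Theorem 2.1) and an efficient estimator (Theorem 2.2). The thresholding rate of [17] turns out to be optimal for $\alpha$, while $d$ can be estimated polynomially faster. Theorem 3.1 then answers the first question for all mixtures (1.1). We do not determine optimal rates for general mixtures.

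We use several other known ideas.

- The bound below the threshold is a truncated second moment argument, as in sparse signal detection (Ingster [13], and Hall and Jin [12] for correlated noise).
- The passage from latent to observed likelihoods follows Le Cam and Yang [15].
- Smooth thresholds of high-order differences come from [16, 17].
- The description of large increments through jumps appears in Basse-O'Connor, Lachièze-Rey and Podolskij [2]. Fast rates for heavy-tailed moving averages go back at least to Davis and Resnick [11].

Section 2 treats the two-component model and Section 3 treats general mixtures. The estimates on both sides of the threshold are stated in Section 4. The remaining proofs are in Section 5.

The letter $C$ denotes constants whose value may vary, $\Rightarrow$ is convergence in law and $d_{TV}$ is the total variation distance. We write $\nabla y_k=y_k-y_{k-1}$, $\ell=\sqrt{2\ln n}$ and $\langle x\rangle_\varepsilon=|x|^\varepsilon+|x|^{-\varepsilon}$. For a Poisson measure $\Pi$, $\tilde\Pi(f)$ is the compensated integral of $f$.

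## 2 LAN Property and efficient estimation for two components

We observe $(X_{k/n})_{0\le k\le n}$, where $X=\sigma B^H+\delta Z^{d,\alpha}$. Put $\theta=(\sigma,H,\delta,\alpha)$ and let $P^n_{\theta,d}$ be the law of the data. The parameter set $\Theta$ is defined by $\sigma,\delta>0$, $H\in(0,1)$, $\alpha\in(0,2)$ and
$$d<H<d+1/\alpha<1.\tag{2.1}$$
The second inequality says that the Gaussian term dominates at small scales. By Theorem 3.1, the first is necessary for estimating $(\delta,\alpha)$. We set $\rho=1-\alpha(H-d)\in(0,1)$.

Let $\tau>0$ be a normalization. By scaling, $Y_k=X_{k/n}/\tau$ has the representation
$$Y_k=e^aB^H_k+\ell\sum_ix_i\,g_{s_i}(k),\qquad 0\le k\le n.\tag{2.2}$$
Here $\Pi=\{(s_i,x_i)\}$ is a Poisson measure with intensity $\lambda\,ds\,\nu(dx)$, where $\nu(dx)=\frac\alpha2|x|^{-1-\alpha}dx$ and
$$e^a=\frac{\sigma n^{-H}}\tau,\qquad N:=n\lambda=\frac{2c_\alpha}\alpha\Big(\frac{\delta n^{-d}}{\tau\ell}\Big)^\alpha .\tag{2.3}$$
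We use the coordinates $\vartheta=(a,H,\ln\lambda,\alpha)$. If $a$ is bounded, then $\lambda=n^{-\rho+o(1)}$.

Let $f_H(\omega)\asymp|\omega|^{1-2H}$ be the spectral density of $\nabla B^H$, normalized by $\int_{-\pi}^\pi f_H=2\pi$. The Cameron–Martin norm of $g_s$ for the sequence $(B^H_k)_{k\in\mathbb Z}$ is the 1-periodic function $\gamma$ given by
$$\gamma(s)^2=\frac1{2\pi}\int_{-\pi}^\pi\frac{|\hat e_s(\omega)|^2}{f_H(\omega)}\,d\omega,\qquad \hat e_s(\omega)=\sum_k\nabla g_s(k)e^{ik\omega}.\tag{2.4}$$
An atom $(s,x)$ shifts the noise by $\ell|x|\gamma(s)$ standard deviations. The noise alone does this with probability about $n^{-x^2\gamma(s)^2}$, while atoms occur with frequency about $n^{-\rho}$. This suggests the region
$$D=\{(s,x):|x|\gamma(s)>\sqrt\rho\},\qquad D_n=D\cap\{0<s<n\}.$$
Let $\mu=1_{(0,1)}(s)\,ds\,\nu(dx)$, $\psi(x)=(1,\frac1\alpha-\ln|x|)^T$ and $\zeta=(2,\partial_H\ln f_H)^T$. Define the positive definite matrices
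$$J_1=\frac1{4\pi}\int_{-\pi}^\pi\zeta\zeta^Td\omega,\qquad J_2=\int_D\psi\psi^Td\mu,\qquad J=\mathrm{diag}(J_1,J_2).$$

Fix $(\theta,d)\in\Theta$ and take $\tau=\sigma n^{-H}$, so that $a=0$. Let $\mathcal S_n$ be the score in $(a,H)$ of the unobserved vector $(e^aB_k^H)_{1\le k\le n}$, and set
$$\Delta^*_n=\big(n^{-1/2}\mathcal S_n,\ N^{-1/2}\tilde\Pi(\psi1_{D_n})\big).$$
For a bounded sequence $h_n\in\mathbb R^4$, put $\vartheta_n=\vartheta+\mathrm{diag}(n,n,N,N)^{-1/2}h_n$.

**Proposition 2.1.** *Let $P_n^*$ be the law of $Y$ when the Gaussian term and the intensity on $D_n$ are given by $\vartheta_n$, and the intensity outside $D_n$ is given by $\vartheta$. The total variation distance between $P^*_n$ and the law of $Y$ under $\vartheta_n$ tends to $0$.*

**Proposition 2.2.** *There are functions $\hat\Delta_n$ of the data such that $\hat\Delta_n-\Delta_n^*\to0$ in probability under $\vartheta$.*

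To return to $\theta$, let $r_n=n^{H-d}/\sqrt{\ln n}$ and
$$u_n=u_n(\theta,d)=\mathrm{diag}\left(\frac1{\sqrt n}\begin{pmatrix}1&\sigma\ln n\\0&1\end{pmatrix},\ r_n^{-\alpha/2}\begin{pmatrix}1&-\frac\delta\alpha\ln r_n\\0&1\end{pmatrix}\right).$$
Let $I=\mathrm{diag}(I_1,I_2)$, where $I_1=\mathrm{diag}(\sigma^{-1},1)\,J_1\,\mathrm{diag}(\sigma^{-1},1)$ and
$$I_2=\int_0^1\kappa_0(s)\begin{pmatrix}\frac{\alpha^2}{\delta^2}&\frac\alpha\delta\kappa_1(s)\\[2pt]\frac\alpha\delta\kappa_1(s)&\kappa_1(s)^2+\frac1{\alpha^2}\end{pmatrix}ds,$$
$$\kappa_0(s)=\frac{2c_\alpha}\alpha\Big(\frac{\delta\gamma(s)}{\sigma\sqrt{2\rho}}\Big)^\alpha,\qquad\kappa_1(s)=\ln\frac{\delta\gamma(s)}{\sigma\sqrt{2\rho}}+\frac{\partial_\alpha c_\alpha}{c_\alpha}-\frac1\alpha .$$

**Theorem 2.1.** *Let $(\theta,d)\in\Theta$. The matrix $I$ is positive definite. There are statistics $\Delta_n$ such that, under $P^n_{\theta,d}$, $\Delta_n\Rightarrow\mathcal N(0,I)$ and, for every bounded sequence $h_n$,*
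$$\ln\frac{dP^n_{\theta+u_nh_n,d}}{dP^n_{\theta,d}}=h_n^T\Delta_n-\frac12h_n^TIh_n+o_P(1).$$

*Proof.* We first work with $\vartheta_n$. The logarithm of the ratio of the two intensities is
$$w_n(x)=N^{-1/2}(h_{n,3},h_{n,4})\,\psi(x)+O(1/N),\tag{2.5}$$
uniformly in $x$. The latent likelihood ratio $\mathcal L_n$ associated with $P_n^*$ is the product of a Gaussian likelihood ratio and of
$$\exp\Big(\tilde\Pi(w_n1_{D_n})-N\int_D(e^{w_n}-1-w_n)\,d\mu\Big).$$
By Lemma 4.1, $\int_D\langle x\rangle_\varepsilon d\mu<\infty$ for small $\varepsilon$. Dominated convergence, Lyapunov's theorem and (F5) below give
$$\ln\mathcal L_n=h_n^T\Delta_n^*-\tfrac12h_n^TJh_n+o_P(1),\qquad\Delta^*_n\Rightarrow\mathcal N(0,J).$$
Since $\mathcal L_n$ and its limits in law have mean one, $\mathcal L_n$ is uniformly integrable. Let $\hat{\mathcal L}_n=\exp(h_n^T\hat\Delta_n-\frac12h_n^TJh_n)$. By Proposition 2.2,
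$$\mathbb E\big|\mathbb E(\mathcal L_n|Y)-\hat{\mathcal L}_n\wedge c\big|\le\mathbb E\big|\mathcal L_n-\hat{\mathcal L}_n\wedge c\big|\to0$$
when $n\to\infty$ and then $c\to\infty$. Now $\mathbb E(\mathcal L_n|Y)$ is the density of $P_n^*$. Proposition 2.1 therefore gives LAN in $\vartheta$, with information $J$.

By (2.3), the point $\theta+u_nh$ has local $\vartheta$-coordinate $Mh+o(1)$, where
$$Mh=\Big(\frac{h_1}\sigma,\ h_2,\ \sqrt\kappa\,\Big[\frac\alpha\delta h_3+\Big(\ln\frac\delta{\sigma\sqrt2}+\frac{\partial_\alpha c_\alpha}{c_\alpha}-\frac1\alpha\Big)h_4\Big],\ \sqrt\kappa\,h_4\Big)^T$$
and $\kappa=N/r_n^\alpha$ is a constant. The section of $D$ at $s$ has $\nu$-mass $(\gamma(s)/\sqrt\rho)^\alpha$. Under the normalized restriction of $\nu$ to this section, $\ln(|x|\gamma(s)/\sqrt\rho)$ is exponential with mean $1/\alpha$. Hence $M^TJM=I$. ∎

**Remark 2.1.** When $d=0$, negative times do not contribute and the last inequality in (2.1) is not used in the proof. For $d=0$ and $H=1/2$ we have $\gamma=1$ and $2\rho=2-\alpha$, and we recover the rate and information of [3].

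**Remark 2.2.** The variance bound for $r_n^{\alpha/2}(\hat\alpha_n-\alpha)$ is $\big[(\alpha^{-2}+\mathrm{Var}\ln\gamma)\int_0^1\kappa_0\big]^{-1}$. The variance is taken under the density proportional to $\gamma^\alpha$ on $(0,1)$. It appears because the threshold depends on the position of a jump between two sampling times.

The bound is attained without knowledge of $d$.

**Theorem 2.2.** *There is an estimator $(\hat\theta_n,\hat d_n)$ such that, whenever $(\theta_n,d_n)\to(\theta,d)\in\Theta$, we have under $P^n_{\theta_n,d_n}$*
$$u_n(\theta_n,d_n)^{-1}(\hat\theta_n-\theta_n)\Rightarrow\mathcal N(0,I^{-1}),\qquad n^{H_n-d_n}(\hat d_n-d_n)=O_P(1).$$
*The second rate is also optimal: there are $c>0$ and $\theta_n'\to\theta$ such that $d_{TV}(P^n_{\theta,d},P^n_{\theta_n',d+cn^{d-H}})\le1/2$ for large $n$.*

## 3 Identifiability of general mixtures

Let $X$ and $X'$ be two processes of the form (1.1). In each of them the weights are positive, the $H_i$ are distinct and the pairs $(d_j,\alpha_j)$ are distinct. A term is *shared* if it occurs in both sums with the same parameters and weight.

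Let $H_*$ be the smallest index of a Gaussian term in either sum, with $H_*=\infty$ if there is none. Let $\alpha_*(d)$ be the largest stability index among the stable terms of either sum with exponent $d$.

**Theorem 3.1.** *The laws of $X$ and $X'$ on $[0,1]$ fail to be mutually singular if and only if all the following terms of both sums are shared:*

1. *the Gaussian terms with $H_i\le H_*+1/4$;*
2. *the stable terms with $d_j<H_*$ and $\alpha_j\ge\alpha_*(d_j)/2$;*
3. *if $H_*=\infty$, the stable terms with $d_j\neq0$.*

*In that case the laws are equivalent, provided that no $d_j$ equals $H_*$.*

**Remark 3.1.** A stable term can only be hidden by a Gaussian term or by a stable term with the same $d$. The identifiable region is thus larger than the one in [17]. For instance, in $\delta_1Z^{-1/2,3/2}+\delta_2S^{3/2}$ the Hurst indices differ by $1/2>1/(2\alpha_2)$, and yet both terms are identifiable.

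**Remark 3.2.** Item 3 has no counterpart for Lévy processes. The proof shows that, without a Gaussian term, the path on $[0,1]$ determines every past jump of the terms with $d_j\ne0$.

## 4 Estimates on both sides of the threshold

### 4.1 Auxiliary results

We use the following standard facts, where $\Pi$ is Poisson with intensity $\mathfrak m$.

**(F1)** Let $\mathfrak m$ be symmetric in $x$ and let $f_s$ take values in a separable Hilbert space. If $\int1\wedge\|xf_s\|^2d\mathfrak m$ is finite, then $\sum x_if_{s_i}$ converges almost surely along symmetric truncations, and this integral bounds $\mathbb E(1\wedge\|\sum x_if_{s_i}\|^2)$. For a stable intensity it equals $C\int\|f_s\|^\alpha ds$.

**(F2)** Let $U$ be a symmetric infinitely divisible vector with a fixed Gaussian part. Suppose that its Lévy measure $\mathfrak n_u$ is differentiable in $u$ for the norm $\int1\wedge|y|^2\,d|\cdot|$. For $\varphi\in C_b^2$, the Lévy–Khintchine formula gives
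$$\partial_u\mathbb E_u\varphi(U)=\int\mathbb E_u\mathcal D_y\varphi(U)\,\partial_u\mathfrak n_u(dy),\qquad\mathcal D_y\varphi=\tfrac12\big(\varphi(\cdot+y)+\varphi(\cdot-y)\big)-\varphi .$$

**(F3)** Mecke's formula states that $\mathbb E\sum_{y\in\Pi}f(y,\Pi)=\int\mathbb Ef(y,\Pi\cup\{y\})\,\mathfrak m(dy)$. If $\xi$ is an independent Gaussian vector with covariance at most $C\,\mathrm{Id}$, the Gaussian and Poisson Poincaré inequalities give
$$\mathrm{Var}\,R(\xi,\Pi)\le C\,\mathbb E|\partial_\xi R|^2+\int\mathbb E\big(R(\xi,\Pi\cup\{y\})-R(\xi,\Pi)\big)^2\mathfrak m(dy).$$
See [14, Theorems 4.1 and 18.7] for the Poisson statements.

**(F4)** The Hellinger affinity of two Poisson laws is $\exp\big(-\frac12\int(\sqrt{d\mathfrak m}-\sqrt{d\mathfrak m'})^2\big)$. If it is positive and $\mathfrak m\sim\mathfrak m'$, the laws are equivalent [19].

**(F5)** The model $(e^aB^H_k)_{1\le k\le n}$ is LAN in $(a,H)$ at rate $n^{-1/2}$, uniformly over bounded local parameters, with central sequence $n^{-1/2}\mathcal S_n$ and information $J_1$. Moreover $n^{-1}\mathrm{Cov}(\mathcal S_n)\to J_1$. See [10].

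Let $\|\cdot\|$ and $\|\cdot\|_n$ be the Cameron–Martin norms of $(B_k^H)_{k\in\mathbb Z}$ and $(B^H_k)_{0\le k\le n}$, with sequences taken modulo constants. Put $\Gamma(s)=1+(\lceil s\rceil-s)^d$ and $R(s,s')=\langle g_s,g_{s'}\rangle/(\gamma(s)\gamma(s'))$. Under (2.1), $d<1/2$ and $\int_0^1\Gamma^{\alpha+\varepsilon}<\infty$ for small $\varepsilon$.

**Lemma 4.1.** *Let $d<H\wedge\frac12$. The following bounds hold locally uniformly in the parameters.*

*(i) For complex $z$ with real part $d$, $\|g^z_s\|\le C\Gamma(s)$ and*
$$\|g^z_s\|_n\le C|s|^{d-H}(1\wedge n/|s|)^{1-H},\qquad s\le-1.$$
*Moreover $\gamma\ge\Gamma/C$, and $\gamma(s)$ is continuous in $(H,d)$.*

*(ii) If $0<\beta\le(H-d)\wedge\frac12$, then $\sum_{k\in\mathbb Z}|R(s,s'+k)|^{1/\beta}\le C$.*

In the next two subsections the parameters of (2.2) may depend on $n$, subject to the following assumption.

**(S)** $a\to0$, $(H,d,\alpha)$ converges to a point satisfying (2.1), and $\lambda=n^{-\rho+o(1)}$.

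We omit the index $n$. The number $\rho$, the ellipsoid $\mathcal E$ and the matrices $A$ and $\Xi$ below refer to the limit point.

### 4.2 Jumps below the threshold

**Proposition 4.1.** *Assume (S) and fix $\eta\in(0,1)$. Let $w(s,x)$ be even in $x$, with $|w|\le CN^{-1/2}(1+|\ln|x||)$, and supported by*
$$\{s<0\}\cup\{0<s<n,\ |x|e^{-a}\gamma(s)\le(1-\eta)\sqrt\rho\}.$$
*Multiplying the intensity of $\Pi$ by $e^w$ changes the law of $Y$ by $o(1)$ in total variation.*

The same method applies at the boundary $d=H$. There it becomes the $L^2$ computation for Gaussian multiplicative chaos; see Shamov [18] for the link with random shifts.

**Lemma 4.2.** *Let $\{(s_i,z_i)\}$ be Poisson with intensity $1_T(s)\,ds\,\mathfrak n(dz)$, where $T\subset[-1,1]$ and $\mathfrak n$ is a symmetric Lévy measure on $[-z_0,z_0]$. If $z_0$ is small enough, depending only on $(\sigma,H)$, the laws on $[0,1]$ satisfy*
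$$d_{TV}\Big(\sigma B^H+\sum z_ig^H_{s_i},\ \sigma B^H\Big)\le C\int z^2\,\mathfrak n(dz).$$

### 4.3 Jumps above the threshold

Fix integers $K\ge m>1+2/\alpha$. For $K+m\le k\le n-K$, consider the window
$$V_k=(\nabla^mY_{k+j})_{|j|\le K}=e^aW_k+\ell\sum_ix_i\,v(k-s_i),$$
where $W_k=(\nabla^mB^H_{k+j})_{|j|\le K}$ and $v(u)=(\nabla^m(u+j)^d_+)_{|j|\le K}$. Sums involving $V_k$ or $W_k$ run over this range of $k$.

Let $\Sigma=\mathrm{Cov}(W_k)$ and $\mathcal E=\{y:y^T\Sigma^{-1}y\le\rho\}$. A pair $(Q,F)$ of smooth $\mathbb R^2$-valued functions is *admissible* if they and their derivatives are bounded and $F$ vanishes near $\mathcal E$. We set
$$\Phi_F(s,x)=\sum_{k\in\mathbb Z}F(xv(k-s)).$$
This function vanishes outside $D$, because $v(k-s)^T\Sigma^{-1}v(k-s)\le\gamma(s)^2$. Define
$$\Upsilon_n(Q,F)=\Big(n^{-1/2}\sum_k(Q(W_k)-\mathbb EQ(W_k)),\ N^{-1/2}\tilde\Pi(\Phi_F1_{0<s<n})\Big).$$
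Let $A=\mathrm{diag}(A_1,A_2)$ and $\Xi=\mathrm{diag}(\Xi_1,\Xi_2)$, where
$$A_1=\partial_{(a,H)}\mathbb EQ(e^aW_0)\big|_{a=0},\qquad A_2=\int\Phi_F\psi^Td\mu,$$
$$\Xi_1=\sum_{k\in\mathbb Z}\mathrm{Cov}(Q(W_0),Q(W_k)),\qquad\Xi_2=\int\Phi_F\Phi_F^Td\mu .$$

**Proposition 4.2.** *Assume (S) and let $(Q,F)$ be admissible. The matrices $A$ and $\Xi$ are continuous in $(H,d,\alpha)$, and the following hold.*

*(i) $\Upsilon_n(Q,F)\Rightarrow\mathcal N(0,\Xi)$, and $\Upsilon_n(Q,F)$ differs by $o(1)$ in $L^2$ from the centered version of*
$$\Big(n^{-1/2}\sum_kQ(V_k),\ N^{-1/2}\sum_kF(V_k/\ell)\Big).$$

*(ii) $\mathbb EQ(V_k)=\mathbb EQ(e^aW_k)+O(\lambda\ell^2)$ and $\mathbb EF(V_k/\ell)=\lambda\big(\int\Phi_Fd\mu+o(1)\big)$. In $2\times2$ blocks,*
$$\partial_\vartheta\mathbb EQ(V_k)=\big(A_1+o(1),\ O(\lambda\ell^2)\big),\qquad\partial_\vartheta\mathbb EF(V_k/\ell)=\lambda\big(o(1),\ A_2+o(1)\big).$$

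*(iii) Let $0<p<\alpha\wedge1$. Replacing $d$ by $d'=d+o(1)$ at fixed $\vartheta$ changes the two expectations by $O(\lambda\ell^2|d-d'|^p)$ and $O(\lambda|d-d'|^p)$ respectively.*

We call $\mathfrak e(Q,F)=\mathrm{tr}(\Xi-2A+J)$ the *defect* of the pair. The covariance of a statistic with the score is the derivative of its mean. Hence, for fixed $(H,d,\alpha)$, (F5) gives
$$\mathfrak e(Q,F)=\lim_n\mathbb E|\Upsilon_n(Q,F)-\Delta_n^*|^2.\tag{4.1}$$
In particular $\mathfrak e$ is convex in $(Q,F)$, and $|A-J|+|\Xi-J|\le C(\mathfrak e+\sqrt{\mathfrak e})$.

**Lemma 4.3.** *For fixed $m$, the infimum of the defect over $K$ and over admissible pairs is $0$.*

### 4.4 The largest jumps

Here time is not rescaled. Let $\Pi=\{(s_i,z_i)\}$ have intensity $ds\,\mathfrak n(dz)$, possibly restricted to a set of times. We assume that $\mathfrak n$ is a finite sum of symmetric stable Lévy measures whose indices are allowed in (1.1) with exponent $d$. Put $U_k=\sum z_ie(k-ns_i)$, where $e$ is one of the kernels
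$$e(u)=u_+^d-(u-1)_+^d,\qquad\text{or, if }d\ne0,\qquad e(u)=d\,(u+\mathrm i)^{d-1}.\tag{4.2}$$
Both tend to $0$ at infinity and satisfy $c_0:=\inf_u\max_{|k-u|\le2}|e(k-u)|>0$.

Let $T$ be a compact interval. An atom is *large* if $|z_i|>\eta$ and $\mathrm{dist}(s_i,T)<1$. Let $U^\eta_k$ be the sum restricted to the large atoms.

**Lemma 4.4.** *(i) For $c>0$, $\lim_{\eta\to0}\limsup_n\mathbb P(\max_{k/n\in T}|U_k-U_k^\eta|>c)=0$, locally uniformly in the parameters. Moreover $\max_{k/n\in T}|U_k|=O_P(1)$.*

*(ii) Let $\Pi,\Pi'$ be two such measures, coupled in any way, and use the same kernel for both. If $\max_{k/n\in T}|U_k-U_k'|\to0$ in probability on an event $\Omega_0$, then almost surely on $\Omega_0$ they have the same atoms over the interior of $T$.*

## 5 Proofs

### 5.1 LAN Property

#### 5.1.1 Proof of Proposition 2.1

Let $\gamma_n$ be the value of $e^{-a}\gamma$ under $\vartheta_n$. Starting from $\vartheta_n$, apply Proposition 4.1 with $w=-w_n$ on the set
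$$\{s<0\}\cup\big(\{0<s<n,\ |x|\gamma_n(s)\le(1-\eta)\sqrt\rho\}\setminus D\big).$$
This restores the original intensity on that set at a cost $o(1)$. Atoms with $s>n$ do not affect $Y$. By (2.5), the Hellinger integral over the rest of the complement of $D_n$ is at most
$$C\int1\big\{(1-\eta)\sqrt\rho/\gamma_n(s)<|x|\le\sqrt\rho/\gamma(s)\big\}\langle x\rangle_\varepsilon\,d\mu .$$
By Lemma 4.1 and dominated convergence, this tends to $0$ when $n\to\infty$ and then $\eta\to0$. We conclude with (F4). ∎

#### 5.1.2 Proof of Proposition 2.2

Fix $j\ge1$. By Lemma 4.3, (4.1) and Proposition 4.2(i), there are statistics within $1/j$ of $\Delta_n^*$ in $L^2$ for all large $n$. It suffices to let $j=j_n$ tend to infinity slowly. ∎

### 5.2 Estimation: proof of Theorem 2.2

#### 5.2.1 The exponent $d$

Let $\hat k$ maximize $|\nabla X_{k/n}|$, and put $y_j=X_{(\hat k+j)/n}-X_{(\hat k-2)/n}$ for $j=1,2,3$. Let $q(u)=(\ln\frac{u+2}{u+1},\ln\frac{u+3}{u+2})$. Define $\hat d_n$ by minimizing
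$$\big|(\ln|y_2/y_1|,\ \ln|y_3/y_2|)-d'q(u)\big|\qquad\text{over }(d',u)\in\mathbb R\times[0,2].$$
Here and below, an estimator takes an arbitrary fixed value when its definition does not apply.

The function $\ln(1+1/u)=\int_0^1(u+t)^{-1}dt$ has a logarithm with positive second derivative. So $q_2/q_1$ has a positive derivative, and
$$|d'-d|\le C\,|d'q(u')-d\,q(u)|.\tag{5.1}$$

We work along a convergent sequence of parameters. With the first kernel in (4.2) and the jumps of $\delta S^\alpha$, we have $n^d\nabla X_{k/n}=U_k+O_P(n^{d-H}\ell)$, uniformly in $k$. Call $\lceil ns_i\rceil$ and $\lceil ns_i\rceil+1$ the peak indices of an atom. For $u>1$ we have $e(u)=d\int_{u-1}^ut^{d-1}dt$. Hence, away from its peak indices, the contribution of an atom is at most $(3/2)^{d-1}<1$ times its maximum.

Take $T=[0,1]$ in Lemma 4.4. With probability close to one, some atom in $(0,1)$ exceeds a small constant $c$ in absolute value. Choose $\eta<c$ so that, again with probability close to one,
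$$\max_k|U_k-U^\eta_k|<c_0c\,\big(1-(3/2)^{d-1}\big)/4 .$$
The number and sizes of the large atoms are tight. Their positions $ns_i$ are at distances of order $n$ from each other and from $0$ and $n$. It follows that, with probability arbitrarily close to one, $\hat k$ is a peak index of a large atom in $(0,1)$.

The increments of $X$ are stationary and $n^HX_{1/n}$ is tight. By Mecke's formula, once a large atom is removed, the finitely many increments next to it are $O_P(n^{-H})$. This holds simultaneously for all large atoms. So, with $u=\hat k-ns_i\in(0,2)$,
$$n^dy_j=z_i(u+j)^d+O_P(n^{d-H}),\qquad|z_i|>\eta.$$
Now (5.1) gives $\hat d_n-d=O_P(n^{d-H})$.

For the lower bound, take $d'=d+cn^{d-H}$ and $\delta'=\delta n^{d'-d}$. This leaves $\vartheta$ unchanged. Build $Y$ and $Y'$ from the same $(B^H,\Pi)$. Cauchy's formula on a small circle around $d$ and Lemma 4.1(i) give
$$\int\|g_s^{d'}-g_s^d\|_n^\alpha ds\le Cn|d'-d|^\alpha.$$
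By (F1), $\mathbb E(1\wedge\|Y'-Y\|_n^2)\le CN\ell^\alpha|d'-d|^\alpha\le Cc^\alpha$. Given $\Pi$, the two laws are translates of the same Gaussian law. Thus $d_{TV}\le\mathbb E(1\wedge\|Y'-Y\|_n)\le Cc^{\alpha/2}$.

#### 5.2.2 The parameter $\theta$

Fix a compact set $\mathcal K\subset\Theta$, an integer $m$ valid on $\mathcal K$, and a small $\eta>0$. We construct an estimator depending on $(\mathcal K,\eta)$ and study it along a convergent sequence in $\mathcal K$.

*Step 1: pilot estimators.* For $j=1,2$, let $\hat v_j$ be the value of $v$ at which the empirical mean of $\exp(-y^2/2v^2)$ equals $2^{-1/2}$. Here $y$ runs over the $m$-th differences of $X$ with step $j/n$. For a centered Gaussian variable, the population solution is the standard deviation.

By Proposition 4.2, the empirical mean is within $O_P(n^{-1/2}+\lambda\ell^2)$ of its Gaussian value. The constants depend only on bounds for $Q$ and its derivatives. Since the mean is monotone in $v$, there is $c>0$ such that
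$$\hat v_j=\sigma(j/n)^H\,\mathrm{Var}(\nabla^mB^H_0)^{1/2}\,\big(1+O_P(n^{-c})\big).$$
This yields estimators of $H$ and $\ln(\sigma n^{-H})$ with error $O_P(n^{-c})$. Define $\ln\tau$ by rounding the second one to a multiple of $1/\ln n$. With probability tending to one, $\tau$ takes one of two deterministic values, and both satisfy (S). We treat each value separately.

Let $F_0\ge0$ be smooth, equal to $0$ on a large ball and to $1$ outside a larger one. By Proposition 4.2, the empirical mean of $F_0(V_k/(j\ell))$ is
$$\lambda j^{-\alpha}\Big(\int\Phi_{F_0}d\mu+o_P(1)\Big),\qquad j=1,2.$$
The integral is a positive continuous function of $(d,\alpha)$. Using $\hat d_n$, we obtain consistent estimators of $\alpha$ and $\ln\lambda$. We now have a pilot $\tilde\vartheta=(0,\tilde H,\ln\tilde\lambda,\tilde\alpha)$ with $\tilde\vartheta-\vartheta=o_P(1)$.

*Step 2: choice of the moments.* By Lemma 4.3, each $(H,d,\alpha)$ has an admissible pair with defect below $\eta$. Both properties persist on a neighborhood. Take a finite cover of $\mathcal K$ by such neighborhoods, with pairs $(Q_j,F_j)$, and a subordinate continuous partition of unity $(\pi_j)$. We regard all the pairs as functions of the largest window, and put
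$$(\tilde Q,\tilde F)=\sum_j\pi_j(\tilde H,\hat d_n,\tilde\alpha)\,(Q_j,F_j).$$
With probability tending to one, only pairs admissible at the limit point occur. The weights converge in probability. By convexity, the limiting pair $(Q,F)$ has defect at most $\eta$.

*Step 3: estimating equations.* Equate the empirical means of $\tilde Q(V_k)$ and $\tilde F(V_k/\ell)$ to their expectations in the model (2.2) with exponent $\hat d_n$. Let $\hat\vartheta$ be a solution closest to $\tilde\vartheta$.

Divide the last two equations by the true $\lambda$. By Proposition 4.2, the discrepancy at the true $\vartheta$ is then $o_P(1)$. The Jacobian converges to the invertible matrix $A$, uniformly on shrinking balls around $\vartheta$. The inverse function theorem provides a solution within $o_P(1)$ of $\vartheta$, with probability tending to one. Hence $(e_1,e_2):=\hat\vartheta-\vartheta$ is $o_P(1)$, where $e_1,e_2\in\mathbb R^2$.

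Choose $p\in(\alpha/2,\alpha\wedge1)$, so that $|\hat d_n-d|^p=o_P(N^{-1/2})$. Write $\Upsilon_n(Q,F)=(\Upsilon_{n,1},\Upsilon_{n,2})$. Proposition 4.2 gives
$$(A_1+o_P(1))\,e_1+O_P(\lambda\ell^2)\,e_2=n^{-1/2}(\Upsilon_{n,1}+o_P(1))+o_P(\lambda\ell^2N^{-1/2}),$$
$$o_P(1)\,e_1+(A_2+o_P(1))\,e_2=N^{-1/2}(\Upsilon_{n,2}+o_P(1)).$$
Since $\sqrt{n/N}\,\lambda\ell^2=\sqrt\lambda\,\ell^2\to0$ and $N/n\to0$, we obtain
$$(\sqrt n\,e_1,\sqrt N\,e_2)=A^{-1}\Upsilon_n(Q,F)+o_P(1).$$

Define $\hat\theta_n$ by inverting (2.3), with $\hat d_n$ in place of $d$. As $(\hat d_n-d)\ln n=o_P(N^{-1/2})$, Taylor's formula gives
$$u_n^{-1}(\hat\theta_n-\theta)=M^{-1}A^{-1}\Upsilon_n(Q,F)+o_P(1).$$
Passing from one value of $\tau$ to the other multiplies all the $x_i$ by the same factor $1+o(1)$. By dominated convergence, this changes $\Upsilon_n$ by $o(1)$ in $L^2$. The expansion therefore holds with the random $\tau$. The limit law is centered Gaussian, with covariance within $C_{\mathcal K}\sqrt\eta$ of $I^{-1}$.

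*Step 4: conclusion.* Let $\mathcal K_j$ be compact sets whose interiors increase to $\Theta$. The sequence above was arbitrary. So for each $j$ there is an estimator whose normalized error has a law within $1/j$ of $\mathcal N(0,I^{-1})$ in the bounded Lipschitz distance, uniformly on $\mathcal K_j$, for all $n\ge n_j$. We take $n_j$ increasing and use the $j$-th estimator for $n_j\le n<n_{j+1}$. ∎

### 5.3 Identifiability: proof of Theorem 3.1

Write $X=G+\sum_d\sum_{(s,z)\in\Pi^d}z\,g_s^d$. Here $G$ is the Gaussian part, and $\Pi^d$, of intensity $ds\,\mathfrak n^d(dz)$, collects the jumps with exponent $d$. Primes refer to $X'$. By stochastic continuity it suffices to consider rational times. We begin with four observations.

**(a)** Let $\alpha_0$ be the largest index of an unshared term with exponent $d$. Near $0$, the Hellinger integrand for $\mathfrak n^d$ and $\mathfrak n'^d$ is of order $|z|^{-1-2\alpha_0+\alpha_*(d)}$. By (F4), the laws of $\Pi^d$ and $\Pi'^d$ over a bounded interval are equivalent if $\alpha_0<\alpha_*(d)/2$, and singular otherwise. Over $(-\infty,0)$ they are singular unless $\mathfrak n^d=\mathfrak n'^d$.

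**(b)** The contribution $P^d(t)$ of the atoms with $s<0$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$. To see this, apply (F1) in the Bergman space of a relatively compact subdomain. For $d\ne0$, the norm of $g_s$ there is $O(1+|s|^d)$ near $0$ and $O(|s|^{d-1})$ at infinity. For $d=0$ we have $P^d=0$.

**(c)** Suppose $H_*<\infty$, and let $\mathcal H$ be the Cameron–Martin space of $B^{H_*}$ on a compact interval $T$. For $s$ to the left of $T$ and bounded away from it, (5.2) below gives $\|g_s\|_{\mathcal H}\le C(1+|s|)^{d-1}$. If $d>H_*$, (5.3) shows that $\|g_s\|_{\mathcal H}$ is locally bounded in $s$. By (F1), these two kinds of atoms contribute an element of $\mathcal H$. Adding an independent element of $\mathcal H$ to a Gaussian mixture containing $B^{H_*}$ gives an equivalent law.

**(d)** Let $\mathcal C_H$ be the covariance form of $B^H$ on $[0,1]$. For $H\ge H_*$ the Cameron–Martin spaces are nested, so $\mathcal C_H\le C\,\mathcal C_{H_*}$. For $H>H_*$, van Zanten [20] proved that $B^{H_*}+B^H$ is equivalent to $B^{H_*}$ if and only if $H>H_*+1/4$. By the Feldman–Hájek theorem, $\mathcal C_H$ is therefore Hilbert–Schmidt relative to $\mathcal C_{H_*}$ exactly when $H>H_*+1/4$.

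#### 5.3.1 Sufficiency

If $H_*=\infty$, only Lévy terms can differ, and (a) gives equivalence.

Let $H_*<\infty$. By (d) and item 1, $G$ and $G'$ are equivalent. By (c), we may delete the atoms with $s<-1$ or $d>H_*$ without changing the equivalence classes. By (a) and item 2, we may give the remaining atoms with $d<H_*$ the same law in both processes. This proves equivalence if no exponent equals $H_*$.

Otherwise, condition both processes on having no atom with $d=H_*$, $|s|\le1$ and $|z|>z_0$. These events have positive probability. For small $z_0$, Lemma 4.2 shows that the conditional laws are at total variation distance less than one. So the original laws are not singular.

#### 5.3.2 Necessity

Suppose the laws are not singular. There is then a coupling in which $\Omega_0=\{X=X'\}$ has probability $p_0>0$. Using regular conditional distributions, we extend it to the Gaussian terms and the Poisson measures.

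*Step 1: jumps in $(0,1)$.* We prove by induction on $d<H_*$ that $\Pi^d=\Pi'^d$ over $(0,1)$, almost surely on $\Omega_0$. Let $T=[t_0,1]$ with $t_0>0$, and consider $n^d\nabla(X-X')_{k/n}$ for $k/n\in T$. It vanishes on $\Omega_0$.

For smaller exponents, the atoms in $(0,1)$ cancel by induction, and the past contributes $O_P(n^{d-1})$ by (b). Larger exponents contribute $o_P(1)$ by Lemma 4.4(i). Each Gaussian term contributes $O_P(n^{d-H_i}\ell)$. These bounds are uniform in $k$, so Lemma 4.4(ii) applies. Letting $t_0\downarrow0$ completes the induction. Item 2 now follows from (a).

*Step 2: the case $H_*=\infty$.* By Step 1, on $\Omega_0$ the function $\sum_d(P^d-P'^d)$ vanishes on $(0,1]$, hence on the whole slit plane. The derivative of $P^d$ at $(k+\mathrm i)/n$ is $n^{1-d}U_k$, with the second kernel in (4.2).

We argue by induction on $d\ne0$, with $T$ any compact interval in $(-\infty,0)$. Smaller exponents cancel and larger ones are negligible. Lemma 4.4 gives $\Pi^d=\Pi'^d$ over $(-\infty,0)$ on $\Omega_0$. By (a), $\mathfrak n^d=\mathfrak n'^d$, which is item 3.

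*Step 3: the case $H_*<\infty$.* Remove from $X$ and $X'$ the atoms with $d<H_*$ and $0<s<1$. The remainders $X^\circ$ and $X'^\circ$ agree on $\Omega_0$.

The variable $n^{H_*}\max_{n/2\le k\le n}|\nabla B^{H_*}_{k/n}|$ tends to infinity in probability. For every other term of the remainders, the corresponding variable is $O_P(1)$, by Lemma 4.4(i) and (b). So both $G$ and $G'$ contain a term of index $H_*$.

Consider increments on $T=[\frac12,\frac12+r]$, and delete the atoms with $d=H_*$ and $|s-\frac12|\le r$. Apply Lemma 4.2 to those with $|z|\le z_0$. Then choose $r$ so small that larger ones are unlikely to occur. In this way the deletion changes each law by less than $p_0/4$ in total variation.

The new laws are thus not singular. By (b) and (c), they are equivalent to those of the increments of $G$ and $G'$ on $T$. By the Gaussian dichotomy, $G$ and $G'$ are equivalent on $[0,t]$ for all $t\le r$.

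Write the difference of their covariances as $\sum_ib_i\,\mathcal C_{H_i}$, with distinct $H_i$. By scaling, $\sum_ib_it^{2H_i}\mathcal C_{H_i}$ is Hilbert–Schmidt relative to $\mathcal C_{H_*}$ for all $t\le r$. The functions $t^{2H_i}$ are linearly independent, so each $b_i\,\mathcal C_{H_i}$ is Hilbert–Schmidt. Item 1 follows from (d). ∎

### 5.4 Threshold estimates

#### 5.4.1 Proof of Lemma 4.1

The Cameron–Martin norm of $(B^H_t)_{t\in\mathbb R}$ is $\|\varphi\|_{\mathbb R}=C(\int|\hat\varphi|^2|\omega|^{1+2H}d\omega)^{1/2}$. It dominates the norms of all restrictions. By scaling, if $\varphi\in C^2$ is supported in an interval of length $r$, then
$$\|\varphi\|_{\mathbb R}\le Cr^{-H}\sup(|\varphi|+r^2|\varphi''|).\tag{5.2}$$
Take a smooth $\chi$ supported in $[\frac12,2]$, with $\sum_j\chi(2^{-j}u)=1$ for $u>0$. Then
$$u_+^z=\sum_{j\in\mathbb Z}\chi^z_j(u),\qquad\chi_j^z(u)=u^z\chi(2^{-j}u),\qquad\|\chi^z_j\|_{\mathbb R}\le C2^{j(d-H)}.\tag{5.3}$$

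(i) The terms with $j\ge1$ have summable norms. The sum over $j\le0$ is nonzero at two integers at most, where it is bounded by $C\Gamma(s)$. This bounds $\|g_s^z\|$.

If $s\le-1$, only the terms with $2^j\ge|s|/2$ meet $[0,n]$, which gives $C|s|^{d-H}$. If $s\le-2n$, multiply $g^z_s$ by a cutoff equal to one on $[0,n]$ and supported in $[-n,2n]$. Then (5.2) gives $Cn^{1-H}|s|^{d-1}$.

For the lower bound, test $g_s$ against $B^H_k-B^H_{k-1}$ and $B^H_{k+1}-B^H_{k-1}$, with $k=\lceil s\rceil$.

(ii) By periodicity, take $s\in(-1,0)$. Put $d'=d\vee(-\frac12)$ and $k_0=\lceil1/|\omega|\rceil+1$. For $k\ge1$, the numbers $\nabla g_s(k)$ have constant sign and decreasing modulus. By Abel summation, the terms $k>k_0$ contribute at most $Ck_0^d$ to $\hat e_s(\omega)$. The other terms contribute at most
$$(k_0-s)^d+|\omega|\sum_{k=1}^{k_0}k\,|\nabla g_s(k)|\le C\Gamma(s)k_0^{d'}.$$
Thus $|\hat e_s(\omega)|\le C\Gamma(s)|\omega|^{-d'}$. The continuity of $\gamma$ follows from (2.4) and dominated convergence.

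The numbers $R(s,s'+k)$ are the Fourier coefficients of $\hat e_s\overline{\hat e_{s'}}/(f_H\gamma(s)\gamma(s'))$. This function is bounded by $C|\omega|^{2\beta-1}$, which belongs to $L^{1/(1-\beta)}$. The Hausdorff–Young inequality concludes. ∎

#### 5.4.2 Proof of Proposition 4.1

In this proof we absorb $e^{-a}$ into $\gamma$. Let $\mathbb E_u$, $u\in[0,1]$, correspond to the intensity $\mathfrak m_u=e^{uw}\lambda\,ds\,d\nu$. Fix a small $\varepsilon<\alpha/2$. For large $n$,
$$|w|^je^{uw}\le CN^{-j/2}\langle x\rangle_\varepsilon,\qquad j=1,2.$$
Let $T$ be a measurable function with $|T|\le1$. Integrating out the Gaussian term makes it smooth, so (F2) gives
$$\partial_u\mathbb E_uT(Y)=\int\mathbb E_u\mathcal D_{\ell xg_s}T(Y)\,w\,d\mathfrak m_u.\tag{5.4}$$
We show that this is $o(1)$, uniformly in $T$ and $u$.

*Negative times.* The Cameron–Martin formula gives $|\mathbb E_u\mathcal D_yT(Y)|\le C(1\wedge\|y\|_n^2)$. By Lemma 4.1(i), the part $s<0$ of (5.4) is at most
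$$C\lambda\ell^2N^{-1/2}\int_{-\infty}^0\big(\|g_s\|_n^{\alpha-\varepsilon}+\|g_s\|_n^{\alpha+\varepsilon}\big)\,ds\le N^{-1/2}n^{\varepsilon(H-d)+o(1)}.$$
This tends to $0$, since $N=n^{\alpha(H-d)+o(1)}$.

*Positive times.* Let $\xi_s$ be the standard Gaussian variable associated with the unit Cameron–Martin vector $g_s/\gamma(s)$. Then $\mathbb E\xi_s\xi_{s'}=R(s,s')$. Put $r=\ell x\gamma(s)$ and $c=(1-\eta/2)\sqrt\rho\,\ell$. The Cameron–Martin formula reads
$$\mathbb E_u\big[T(Y+\ell xg_s)1_{|\xi_s+r|\le c}\big]=\mathbb E_u\big[T(Y)e^{r\xi_s-r^2/2}1_{|\xi_s|\le c}\big].$$
For $|r|\le1$ we use it without the indicators. For $|r|>1$ we use it as written, and we treat the event $|\xi_s+r|>c$ by Mecke's formula.

By symmetry in $x$, the part $s>0$ of (5.4) then equals $\mathbb E_u[T(Y)(\mathcal A_1+\mathcal A_2)]$, where
$$\mathcal A_1=\tilde\Pi\big(w\,1_{s>0}1_{|r|>1}1_{|\xi_s+r|>c}\big),\qquad\mathcal A_2=\lambda\int_0^n\Psi_s(\xi_s)\,ds,\qquad\Psi_s=\int\phi_r\,we^{uw}d\nu,$$
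$$\phi_r(y)=\begin{cases}\cosh(ry)e^{-r^2/2}-1,&|r|\le1,\\ \cosh(ry)e^{-r^2/2}1_{|y|\le c}+\frac12\big(1_{|y+r|>c}+1_{|y-r|>c}\big)-1,&|r|>1.\end{cases}$$
We shall use the bound
$$\int(1\wedge r^2)\langle x\rangle_\varepsilon\,d\nu\le C\ell^2\Gamma(s)^{\alpha+\varepsilon}.\tag{5.5}$$
On the support of $w$ we have $c-|r|\ge\eta\sqrt\rho\,\ell/2$. Conditioning on the Gaussian sequence and using (5.5), we find $\mathbb E_u\mathcal A_1^2\le C\ell^2n^{-\eta^2\rho/4}\to0$.

The function $\phi_r$ is even and centered under $\mathcal N(0,1)$, so its Hermite expansion starts at degree two. Its $L^2$ norm is at most $C(1\wedge r^2)e^{c^2/4}$, because $|r|c-r^2/2\le c^2/2$. Its Hermite coefficient of degree $j$ is at most $C_j(1\wedge r^2)\ell^j$. For $|r|\le1$ this is explicit, and for $|r|>1$ it follows by translating the Gaussian variable by $\pm r$.

Since $\alpha<2$, we can choose $\beta<(H-d)\wedge\frac12$ with $1-2\beta<\rho$. Split the Hermite expansion at $j_0=\lceil1/\beta\rceil$. By (5.5),
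$$|\mathbb E\Psi_s(\xi_s)\Psi_{s'}(\xi_{s'})|\le\frac{C\ell^4}N\,(\Gamma(s)\Gamma(s'))^{\alpha+\varepsilon}\big(\ell^{2j_0}R(s,s')^2+e^{c^2/2}|R(s,s')|^{j_0}\big).$$
Lemma 4.1(ii) gives $\sum_k|R(s,s'+k)|^{j_0}\le C$. With Hölder's inequality, it also gives $\sum_{|k|\le n}R(s,s'+k)^2\le Cn^{1-2\beta}$. Therefore
$$\mathbb E\mathcal A_2^2\le C\lambda\ell^4\big(\ell^{2j_0}n^{1-2\beta}+n^{\rho(1-\eta/2)^2}\big)\to0.\qquad∎$$

#### 5.4.3 Proof of Lemma 4.2

Replace $u_+^H$ by $\varphi_l=\sum_{-l\le j\le2}\chi_j^H$, with the notation of (5.3). We have $|\hat\varphi_l(\omega)|\le C(1+|\omega|)^{-1-H}$, uniformly in $l$. Let $\xi_s$ be the Gaussian variable associated with the shift $\varphi_l(\cdot-s)$ of $\sigma B^H$.

The covariance $\mathcal R(s-s')$ of these variables is the Fourier transform of a function bounded by $C/(1+|\omega|)$. By Hausdorff–Young, $\int|\mathcal R|^j\le(Cj)^j$ for $j\ge2$.

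Let $\mathfrak m$ be the intensity. Apply (F2) along $u\mathfrak m$, $0\le u\le1$, and then the Cameron–Martin formula. For finite-dimensional marginals, the total variation distance is at most the $L^2$ norm of
$$\int\big(\cosh(z\xi_s)e^{-z^2\mathcal R(0)/2}-1\big)\,d\mathfrak m .$$
The square of this norm is
$$\iint\big(\cosh(zz'\mathcal R(s-s'))-1\big)\,d\mathfrak m\,d\mathfrak m\le2\Big(\int z^2d\mathfrak n\Big)^2\sum_{j\ge2}\frac{z_0^{2j-4}(Cj)^j}{j!}.$$
The series converges for small $z_0$. As $l\to\infty$, the jump sums converge in $L^2$ at each time of $[0,1]$. Lower semicontinuity of $d_{TV}$ concludes. ∎

#### 5.4.4 Proof of Proposition 4.2

We have $|v(k-s)|\le C\Gamma(s)(1+|k-s|)^{d-m}$. Choose $q$ with $1/(m-d)<q<\alpha/2$. Then
$$\Lambda(s,x):=\sum_{k\in\mathbb Z}1\wedge|xv(k-s)|\le C\min\big(|x|\Gamma(s),\,(|x|\Gamma(s))^q\big).$$
So $\int(\Lambda^2+\Lambda^{2+\varepsilon})\langle x\rangle_\varepsilon\,d\mu<\infty$ for small $\varepsilon$. The integrand has an integrable majorant valid for all nearby parameters. Since $|\Phi_F|\le C\Lambda^2$ and $|\Phi_F|\le C\Lambda$, the matrices $A_2$ and $\Xi_2$ are continuous. So is $A_1$.

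Choose $\eta$ such that $F$ vanishes within distance $2\eta$ of $\mathcal E$. The chi-square tail bound shows that $e^aW_k/\ell$ is farther than $\eta/2$ from $\mathcal E$ with probability $o(\lambda)$. With (F1), this gives
$$\mathbb P\big(\mathrm{dist}(V_k/\ell,\mathcal E)>\eta\big)\le C\lambda,\qquad\mathbb E(1\wedge|V_k/\ell|^2)\le C\ell^{-2}.\tag{5.6}$$
Also $V_k-W_k\to0$ in probability.

(i) The spectral density $f^{(m)}=|1-e^{i\omega}|^{2m-2}f_H$ of $\nabla^mB^H$ is bounded. We may thus apply (F3), with a constant independent of $n$, to
$$\sum_kF(V_k/\ell)-\tilde\Pi(\Phi_F1_{0<s<n}).$$
By (5.6), the Gaussian term of the bound is at most $Cn\lambda\ell^{-2}$. For the Poisson term, note that
$$\big\|F(V_k/\ell+y)-F(V_k/\ell)-F(y)\big\|_{L^2}\le C\ell^{-1}(1\wedge|y|).$$
This follows from the first bound in (5.6) if $|y|\le\eta$, and from the second otherwise. By Minkowski's inequality, these errors contribute $O(N\ell^{-2}\int\Lambda^2d\mu)$.

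It remains to compare $\sum_{k=K+m}^{n-K}F(xv(k-s))$ with $\Phi_F1_{0<s<n}$. Summing over the integer translates of $s$, the squared difference has $\lambda\,ds\,d\nu$-integral at most
$$C\lambda\int\Lambda(s,x)\sum_{k\in\mathbb Z}\big((1+|k|)\wedge n\big)\big(1\wedge|xv(k-s)|\big)\,d\mu .$$
This is $o(N)$ by dominated convergence.

Next apply (F3) to $\sum_k(Q(V_k)-Q(W_k))$. The Gaussian term is at most $Cn\,\mathbb E|e^aQ'(V_k)-Q'(W_k)|^2=o(n)$. The Poisson term is $O(N\ell^2)=o(n)$.

Finally, the two blocks of $\Upsilon_n$ are independent. The second is a sum of $n$ independent terms, and Lyapunov's theorem applies. For fixed $H$, the first is asymptotically normal by the Breuer–Major theorem [4] in its vector form, since $(W_k)$ has summable covariances.

To let $H$ vary, realize $\nabla^mB^H$ as a moving average of a single white noise, with transfer function $(f^{(m)})^{1/2}$. This function is continuous in $H$ for the supremum norm. By the Gaussian Poincaré inequality, the first block is then $L^2$-continuous in $H$, uniformly in $n$. This proves the limit theorem under (S), and the continuity of $\Xi_1$.

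(ii) We use (F2) and $|\mathcal D_y\varphi|\le C(1\wedge|y|^2)$. For $Q$, the jumps are $\ell xv(k-s)$. Switching the intensity on from $0$ to $\lambda$, or differentiating in $(\ln\lambda,\alpha)$, therefore gives $O(\lambda\ell^2)$. For $F$, we have
$$\partial_{(\ln\lambda,\alpha)}\mathbb EF(V_k/\ell)=\lambda\iint\mathbb E\,\mathcal D_{xv(u)}F(V_k/\ell)\,\psi(x)^T\,du\,\nu(dx).$$
Since $V_k/\ell\to0$ in probability and $F(0)=0$, the integral tends to $A_2$. The same argument along the intensities $u\lambda$, $0\le u\le1$, gives the expansion of $\mathbb EF(V_k/\ell)$, whose value at $u=0$ is $o(\lambda)$.

For derivatives in $(a,H)$, we use
$$\partial\,\mathbb E\varphi(V_k)=\tfrac12\mathrm{tr}\big(\partial(e^{2a}\Sigma)\,\mathbb E\varphi''(V_k)\big).$$
For $Q$ this tends to $A_1$. For $F(\cdot/\ell)$ it is $O(\lambda\ell^{-2})$, by (5.6).

(iii) Let $v'$ be the kernel with exponent $d'$. There is a fixed $\bar v\in L^\alpha$ such that $|v|+|v'|\le\bar v$ and $|v-v'|\le|d-d'|\,\bar v$. For $\varphi\in C_b^2$,
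$$|\mathcal D_{xv}\varphi-\mathcal D_{xv'}\varphi|\le C|d-d'|^p\min\big((|x|\bar v)^p,(|x|\bar v)^2\big).$$
The right-hand side is integrable because $p<\alpha$. Apply (F2) along the segment joining the two Lévy measures. ∎

#### 5.4.5 Proof of Lemma 4.3

*Gaussian block.* An even trigonometric polynomial $P$ with values in $\mathbb R^2$ defines a quadratic $Q$, on a large enough window, with $\mathbb EQ(W_0)=\frac1{2\pi}\int Pf^{(m)}$ for every $H$. For this $Q$,
$$A_1=\frac1{2\pi}\int Pf^{(m)}\zeta^T,\qquad\Xi_1=\frac1\pi\int PP^T(f^{(m)})^2 .$$
Its contribution to (4.1) is $\frac1{4\pi}\int|2Pf^{(m)}-\zeta|^2$. This can be made arbitrarily small, since $f^{(m)}$ is bounded and positive almost everywhere. By the Gaussian Poincaré inequality, a smooth cutoff of $Q$ outside a large ball changes $\Upsilon_n$ arbitrarily little in $L^2$.

*Poisson block.* For $s\in(0,1)$, let $\gamma_K(s)^2=v(1-s)^T\Sigma^{-1}v(1-s)$. The trigonometric multiples of $(1-e^{i\omega})^{m-1}$ are dense in $L^2(f_H\,d\omega)$. Hence $\gamma_K\uparrow\gamma$ as $K\to\infty$. The compact sets
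$$\mathcal B=\{(s,x):\ \eta\le s\le1-\eta,\ |x|\le1/\eta,\ |x|\gamma_K(s)\ge\sqrt\rho+\eta\}$$
therefore exhaust $D\cap\{0<s<1\}$ as $K\to\infty$ and $\eta\to0$. Let $\mathcal B'$ be the image of $\mathcal B$ under $(s,x)\mapsto xv(1-s)$. It is compact and disjoint from $\mathcal E$. Its elements have zero coordinates for $j<0$ and a nonzero coordinate at $j=0$.

We claim that if $s\in(0,1)$ and $xv(k-s)\in\mathcal B'$, then $k=1$.

- If $k\le0$, the coordinate $j=0$ vanishes.
- If $2\le k\le K+1$, the coordinate $j=1-k$ equals $x(1-s)^d\neq0$.
- If $k>K+1$ and $d=0$, the coordinate $j=0$ vanishes.
- If $k>K+1$ and $d\ne0$, the coordinate $j=-1$ is $x$ times a value of the $m$-th derivative of $u^d$, and is not zero.

Moreover, the coordinates $j=0,1$ of $xv(1-s)$ determine $x(1-s)^d$ and $x(2-s)^d$, and hence $x$. So $\psi(x)$ defines a continuous function $\bar\psi$ on $\mathcal B'$.

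Choose uniformly bounded smooth functions $F_l$ with compact support, vanishing on a fixed neighborhood of $\mathcal E$ and converging pointwise to $\bar\psi1_{\mathcal B'}$. Then $|\Phi_{F_l}|\le C\Lambda$. By the claim,
$$\Phi_{F_l}\to\psi(x)\,1\{xv(1-s)\in\mathcal B'\}\qquad\text{in }L^2(\mu).$$
The set in the indicator lies between $\mathcal B$ and $D$. Thus $\int|\Phi_F-\psi1_D|^2d\mu$ can be made arbitrarily small. ∎

#### 5.4.6 Proof of Lemma 4.4

(i) Let $\alpha_j$ be the indices occurring in $\mathfrak n$. The kernel $e$ belongs to each $L^{\alpha_j}$, and to $L^p$ for some $p\in(\max\alpha_j,2)$. A union bound over the $O(n)$ values of $k$, together with (F1), bounds the probability by
$$C\int_{|z|\le\eta}|z|^p\,\mathfrak n(dz)\int|e|^p+C\sum_j\int_{|u|\ge n}|e(u)|^{\alpha_j}du .$$
This gives the first assertion. There are finitely many large atoms, and each contributes at most $C|z_i|\Gamma(ns_i)=O_P(1)$. This gives the second.

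(ii) Suppose that, on a part of $\Omega_0$ of positive probability, the jump sizes of $\Pi$ and $\Pi'$ differ by more than $c$ at some interior time $s$. An absent atom counts as size $0$. For $\eta<c/4$, the large parts still differ by more than $c/2$ at $s$. The finitely many large atoms at other times contribute $o(1)$ at the indices near $ns$. So, on this event,
$$\liminf_n\max_{k/n\in T}|U_k^\eta-U_k'^\eta|\ge c_0c/2 .$$
For small $\eta$, this contradicts (i) and the assumption. ∎
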